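# Density of Solutions of the Complex Monge–Ampère Equation with a Pluripolar Right-Hand Side

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pluripolar part of a Monge–Ampère measure on a compact Kähler manifold puts no restriction on the position of the potential in $L^1$. On a surface, if a measure carried by a pluripolar set has one potential in Xing's class $\mathcal F(X,\omega)$, then its potentials are dense among all $\omega$-plurisubharmonic functions. In higher dimensions the same holds up to a bounded density of arbitrarily small mass. We deduce a converse to Dinew's uniqueness theorem.

2020 Mathematics Subject Classification: 32W20, 32Q15, 32U15.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$, with $\int_X\omega^n=1$. We write $\omega_u=\omega+dd^cu$ and give $PSH(X,\omega)$ the $L^1$ topology. Xing [X] defined $\omega_u^n$ on a class $\mathcal F=\mathcal F(X,\omega)$ which contains all functions that are locally in Cegrell's class. It lies in the largest domain of definition $DMA(X,\omega)$ of Coman, Guedj and Zeriahi [CGZ]. This domain consists of the $u$ for which $\omega_{u_j}^n$ has one and the same limit for all bounded $\omega$-psh $u_j\searrow u$.

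A probability measure $\mu$ that vanishes on pluripolar sets has a potential of full non-pluripolar mass [GZ], and this potential is unique up to a constant [Di]. Much less is known when $\mu$ charges a pluripolar set; see [DGZ]. In domains there is the subsolution theorem of Åhag, Cegrell, Czyż and Hiep [ACCH]. Uniqueness fails for a Dirac mass, as the functions $\max(a\log|z_1|,a^{-1}\log|z_2|)$ show. Further potentials of Dirac masses are constructed in [CG], [LX] and [Q]. These examples use explicit holomorphic functions vanishing at the pole. For a general measure no such functions are available, and a potential might be rigid. Our main result shows that the opposite happens.

**Theorem 2.** (Density Theorem) *Let $\sigma\ne0$ be a positive measure carried by a pluripolar set, with $\sigma\le C\omega_v^n$ for some $v\in\mathcal F$ and $C>0$.*

*(a) If $\sigma(X)<1$, then the functions $u\in\mathcal F$ such that $\omega_u^n=\sigma+f\omega^n$ for some bounded $f\ge0$ are dense in $PSH(X,\omega)$.*

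*(b) If $n=2$ and $\sigma(X)=1$, then the solutions $u\in\mathcal F$ of $\omega_u^2=\sigma$ are dense in $PSH(X,\omega)$.*

For example, on any compact Kähler surface the Green functions with a given pole are dense. We also obtain the following.

**Corollary 1.** *Let $\mu=\omega_v^n$ with $v\in\mathcal F$. If $n\geq3$, assume that $\mu$ is not carried by a pluripolar set.*

*(a) If $\mu$ vanishes on pluripolar sets, then $v$ is the only solution of $\omega_u^n=\mu$ in $\mathcal F$, up to a constant.*

*(b) Otherwise there are infinitely many solutions in $DMA(X,\omega)$ modulo constants. They can be taken in $\mathcal F$ if the non-pluripolar part of $\mu$ has a density in $L^p$, $p>1$.*

We have not been able to prove Theorem 2(b) for $n\ge3$. This is the reason for the extra assumption in Corollary 1.

The proof starts from a function $h$ and an approximate solution $\psi\le h$ of the *linear* inequality $\omega_\psi\wedge\omega_h^{n-1}\ge\sigma$. We lower $h$ towards $\psi$ on a thin set which carries part of $\omega_h^{n-1}$, and repeat. That thin perturbations can move Monge–Ampère mass goes back to Cegrell [C] and Lelong [L]. For concentration of mass at a point of a projective manifold, see Witt Nyström [W]. The oscillations in Lemma 5 and the passage to the limit in Lemma 1 are borrowed from convex integration. Lemma 2 adapts an argument of [ACCH].

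## 2. The class $\mathcal F(X,\omega)$Put $R_u=\omega_u^{n-1}$. By definition, $u\in\mathcal F$ if the measures $|u_r|\,\omega\wedge R_{u_r}$, where $u_r=\max(u,-r)$ and $r=1,2,\dots$, are uniformly absolutely continuous with respect to capacity. We drop the normalization $u\le-1$ of [X]. We use the following facts from [X], extended to mixed products by polarization.

- **(F1)** $\mathcal F$ is convex. If $u\in\mathcal F$ and $v\ge u-C$ is $\omega$-psh, then $v\in\mathcal F$.
- **(F2)** Products are continuous under convergence in capacity with a common minorant in $\mathcal F$, in particular along monotone sequences.
- **(F3)** Let $u_0\in\mathcal F$ and let $a$ be bounded and $\omega$-psh. The measures $(1+|u_1|)\,\omega_a\wedge\omega_{u_2}\wedge\dots\wedge\omega_{u_n}$, with $u_0\le u_j\le C$, are uniformly absolutely continuous with respect to capacity.
- **(F4)** Products are plurifine local. Hence $\omega_u^n$ is the sum of the non-pluripolar product $\langle\omega_u^n\rangle$ and $S(u)=\chi_{\{u=-\infty\}}\omega_u^n$.

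By (F3), $S(tu)=t^nS(u)$ for $0\le t\le1$.

For bounded $u$ put $M_p(u)=-\sum_{j=0}^p\int u\,\omega_u^j\wedge\omega^{n-j}$ and $M=M_{n-1}$. Integration by parts gives
$$M_p(v)-M_p(u)=\sum_{j=0}^p\int(u-v)\,\omega_u^j\wedge\omega_v^{p-j}\wedge\omega^{n-p}.\tag{1}$$
Extend $M$ by $M(u)=\sup_rM(u_r)$. Then $M$ is decreasing, convex, continuous along decreasing sequences, and lower semicontinuous.

We have $\mathcal F=\{M<\infty\}$, which is a finite energy class of [CGZ]. One inclusion is (F3). For the other, (1) gives $\int_{\{u<-2t\}}|u_r|\,\omega\wedge R_{u_r}\le2(M(u)-M(u_t))$ when $r\ge2t$, and (F4) takes care of $\{u\ge-2t\}$. In particular, replacing $\omega$ by a Kähler form $\omega_w$ only translates $\mathcal F$ by $w$. For smooth $\chi$ and $u\ge v$ in $\mathcal F$, (1) also gives
$$\Big|\int\chi\,(\omega_u^n-\omega_v^n)\Big|\le C_\chi\,(M(v)-M(u)).\tag{2}$$

**Lemma 1.** *Suppose that $h_0,h_1,\dots\in\mathcal F$ are constructed inductively, with $h_{j+1}$ as close to $h_j$ in $L^1$ as we wish. Suppose that $M(h_{j+1})\le M(h_j)+a_j$, where $a_j\ge0$ and $\sum a_j<\infty$. Then we can arrange that $h_j$ converges to some $u\in\mathcal F$ arbitrarily close to $h_0$, with $M(u)\le M(h_0)+\sum a_j$ and $\omega_{h_j}^n\to\omega_u^n$.*

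*Proof.* Take the steps so small that the limit $u$ lies, for each $j$, in a neighborhood of $h_j$ on which $M>M(h_j)-2^{-j}$. Semicontinuity then gives $M(h_j)\to M(u)$. The functions $w_j=(\sup_{i\ge j}h_i)^*$ decrease to $u$, so $M(h_j)-M(w_j)\to0$. Now use (2) and (F2). ∎

Let $P(f)$ be the largest $\omega$-psh minorant of $f$, and let $P[v]=(\lim_{C\to\infty}P(\min(v+C,0)))^*$. We recall some results of Darvas, Di Nezza and Lu.

- **(R1)** $\langle\omega_{P[v]}^n\rangle\le\omega^n$ [DDL1, Theorem 3.8].

Now let $\phi=P[v]$ have positive non-pluripolar mass $m$.

- **(R2)** For each non-pluripolar measure $\nu$ of mass $m$ there is a function $u$, unique up to a constant, with $P[u]=\phi$ and $\langle\omega_u^n\rangle=\nu$. If $\nu$ has an $L^p$ density, $p>1$, then $u-\phi$ is bounded [DDL2]. The normalized $u$ depends continuously, in $L^1$, on a uniformly bounded density [DDL3, Theorem 1.4].
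- **(R3)** For such $u$, if $z\le\phi+C$ is $\omega$-psh and $z\le u$ holds $\nu$-almost everywhere, then $z\le u$ [DDL1, Proposition 3.11].
- **(R4)** For such $u\le0$ and $0<\varepsilon<1$, there is an $\omega$-psh $z\le0$ with $u\ge(1-\varepsilon)\phi+\varepsilon z$ [DDL3, Lemma 4.3].

**Lemma 2.** *Let $0\ge u\in\mathcal F$ and $0\le\sigma\le S(u)$. There is an $\omega$-psh $v$ with $u\le v\le0$ and $\omega_v^n=\sigma+f\omega^n$, where $0\le f\le1$.*

*Proof.* We first note a comparison principle: if $v,w\in\mathcal F$ and $v\le w+C$ on an open set $O$, then $S(v)\ge S(w)$ on $O$. Indeed, let $w\le0$ and $t<1$. The functions $\max(v,tw-r)$ decrease to $v$ as $r\to\infty$, and each equals $tw-r$ near $O\cap\{w=-\infty\}$. Apply (F2) and let $t\to1$. This principle and (F2) also give $S(P[v])=S(v)$.

For continuous $\lambda:X\to[0,1]$ put $v_\lambda=P[P(\lambda u)]\ge u$. Comparison gives $S(v_\lambda)\ge\lambda^nS(u)$.

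For the reverse inequality, suppose that $\lambda\le t\le1$ on an open set $O$, and let $O'\Subset O$ be open. Let $z\ge u$ be the envelope of the function equal to $0$ on $\overline{O'}$ and to $u$ elsewhere. By balayage, $\omega_z^n\le\omega^n$ on $O'$. We have $v_\lambda\ge P(\min(tu,z))$. The measure of this envelope is at most $\omega_{tu}^n+\omega_z^n$, by the standard inequality for bounded functions and (F2). Thus $S(v_\lambda)\le t^nS(u)$ on $O'$.

With (R1) we get $\omega_{v_\lambda}^n=\lambda^nS(u)+f\omega^n$, where $0\le f\le1$. This form is preserved under monotone limits. It therefore holds for upper semicontinuous $\lambda$, with $v_\lambda$ the regularized supremum of $v_{\lambda'}$ over continuous $\lambda'\ge\lambda$. Finally write $\sigma=\lambda^nS(u)$. Choose upper semicontinuous $\lambda_i\nearrow\lambda$ almost everywhere for $S(u)$, and let $v$ be the decreasing limit of the $v_{\lambda_i}$. ∎

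Let $\mathcal T$ be the space of differences of bounded quasi-psh functions. It is an algebra and a lattice, and it is stable under composition with smooth functions. For $h\in\mathcal F$ and $f\in\mathcal T$ put
$$\mathcal E_h(f)=\int df\wedge d^cf\wedge R_h,\qquad\|f\|_h=\mathcal E_h(f)^{1/2}+\int|f|\,\omega\wedge R_h.$$
For a finite signed measure $m$, we write $m\succeq_h-\delta$ if $\int f\,dm\ge-\delta\|f\|_h$ for all smooth $f\ge0$.

Every $f\in\mathcal T$ is a bounded pointwise limit of smooth $f_i$ with $\mathcal E_h(f_i-f)\to0$, and $f_i\ge0$ if $f\ge0$. To see the last point, write $f=\max(a,b)-b$ and use decreasing smooth approximations and a regularized maximum. So such inequalities extend to nonnegative $f\in\mathcal T$.

We shall often use the following standard consequence of integration by parts.

- **(C)** Let $a_1,\dots,a_n$ be uniformly bounded $\omega$-psh functions, and let $f$ be a difference of uniformly bounded $C\omega$-psh functions. Then $\int f\,\omega_{a_1}\wedge\dots\wedge\omega_{a_n}$ is uniformly continuous in all its arguments for convergence in capacity.

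**Lemma 3.** *Let $u,a$ be bounded $\omega$-psh functions with $\omega_u\ge\theta\omega$, $\theta>0$. Then for $f\in\mathcal T$,*
$$\int f^2(\omega_a+da\wedge d^ca)\wedge R_u\le C\|f\|_u^2,$$
*where $C$ depends only on $\theta$ and on bounds for $|u|$ and $|a|$.*

*Proof.* We may assume $a\le0$. Then $\omega+dd^ce^a\ge e^a(\omega_a+da\wedge d^ca)$. Multiply by $f^2T$, where $T=\omega_u^j\wedge\omega^{n-1-j}$. Integration by parts and the Cauchy–Schwarz inequality give
$$\int f^2(\omega_a+da\wedge d^ca)\wedge T\le C\int(f^2\omega+df\wedge d^cf)\wedge T.$$
Apply this with $a=u$ to lower $j$ successively, and finish with the usual Poincaré inequality. ∎

## 3. Thin perturbations

**Lemma 4.** *Let $b<a$ be smooth and strictly $\omega$-psh. For each $\varepsilon>0$ there is a continuous $\omega$-psh $H$ with*
$$b\le H\le a+\varepsilon,\qquad M_{n-2}(H)\le M_{n-2}(a)+\varepsilon,\qquad\int(H-b)\,\omega\wedge R_H\le\varepsilon.$$

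*Proof. Step 1: projective space.* Let $X=\mathbb P^n$ and let $\omega$ be a multiple of the Fubini–Study form. Given a finite measure $\nu$, there is an $\omega$-psh $q\le a$ such that $\omega_q$ is a multiple of a divisor and $\int(a-q)\,d\nu$ is arbitrarily small.

To find $q$, take a random unit vector $Q$ among the polynomials of degree $d$, for the $L^2$ norm with weight $a$. If $K$ is the Bergman density, then $d^{-1}\log K\to0$ uniformly and $|Q|^2\le K$. The mean of $\log(|Q(x)|^2/K(x))$ is $O(\log d)$, independently of $x$. So some $Q$ gives $q$, after subtracting a small constant.

We choose such functions $q_1,\dots,q_{n-1}$ successively, and put $H_j=\max(b,q_1,\dots,q_j)$ and $D_p(u)=M_p(u)-M_p(a)$. We can make $D_0(H_1)$ small. Given $H_j$, choose $q_{j+1}$ for $\nu=\omega_{H_j}^j\wedge\omega^{n-j}$. By (1),
$$D_j(H_j)\le\int(a-H_j)\,d\nu+CD_{j-1}(H_j),\qquad D_j(H_j)-D_j(H_{j+1})\ge\int(H_{j+1}-H_j)\,d\nu.$$
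Hence $D_j(H_{j+1})$ is small. Take $H=H_{n-1}$. On $\{H>b\}$ its local potential is a maximum of at most $n-1$ pluriharmonic functions, so $R_H=0$ there. Note that $H\le a$.

*Step 2: gluing.* Using a partition of unity and small steps, join $a$ to $b$ by a finite decreasing chain of smooth strictly $\omega$-psh functions. We can arrange that consecutive members $\beta\ge\beta'$ differ only in a small coordinate ball $O$. It suffices to deduce the assertion for $(a,\beta')$ from that for $(a,\beta)$.

Let $H$ be given for $(a,\beta)$ with error $\varepsilon_0$. We may assume that $H$ is smooth, strictly $\omega$-psh and greater than $\beta$. Fix a larger ball $O'\Supset O$. Fix $0\le\phi\in C_0^\infty(O')$, flat at its zeros, with $\phi>\sup(a-b)+2$ on $\overline O$.

Extend local potentials of $H$ and $\beta'$ from $O'$ to $\mathbb P^n$ by regularized maxima with a large multiple of the Fubini–Study potential. Step 1 and smoothing give smooth functions $G_i$ with $\beta'\le G_i<H$, for which the errors in the lemma tend to zero.

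Let $f=f_i$ be a regularized maximum of $G_i$ and $H-\phi$, so close to the maximum that $G_i\le f\le H$. Then $f=G_i$ on $O$ and $f=H$ outside $\operatorname{supp}\phi$. So we may regard $f$ as a function on $X$. Fix $C$, depending on $\phi$, such that $\Omega=\omega_f+C\omega\ge\omega$. Monotonicity of $M_{n-2}$, for a large multiple of the Fubini–Study form, gives
$$\int(H-f)\,\Omega^j\wedge\omega^{n-j}\to0\qquad(j\le n-2).\tag{3}$$
Thus $\omega_f^{n-1}\to R_H$ weakly, and $M_{n-2}(f)\to M_{n-2}(H)$, where $M_{n-2}(f)$ is given by the same formula as before.

For each $\theta>0$ there is $\delta>0$, depending only on $\theta$ and $\phi$, such that $\omega_f\ge-\theta\omega$ outside $Z=\{f\le H-\delta\}\setminus O$. By (3), the mass of $\Omega^{n-2}\wedge\omega^2$ on $Z$ tends to zero. As $\theta$ is arbitrary, the negative part of $\omega_f^{n-1}\wedge\omega$ tends to zero in mass. Outside $O$ we have $0\le f-\beta'\le H-\beta$, and on $Z$ we have $H-\beta\ge\delta$. Therefore
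$$\limsup\int(f-\beta')\,\omega_f^{n-1}\wedge\omega\le\varepsilon_0,\qquad\limsup\eta\le\varepsilon_0/\delta,\quad\text{where }\eta=\int_Z\Omega^{n-1}\wedge\omega.$$

Put $\tilde f=(1-t)f+t\beta'$, with $t=O(\theta)$ chosen so that $\omega_{\tilde f}\ge\theta\omega$ outside $Z$. Let $u=P(\tilde f)$, so that $\beta'\le u\le H$. By [T], $u\in C^{1,1}$, the measure $\omega_u^n$ is carried by $K=\{u=\tilde f\}$, and $\omega_u=\omega_{\tilde f}$ almost everywhere on $K$. Hence $\int_{X\setminus K}\omega_{\tilde f}^n=0$.

Since $\omega_{\tilde f}^n\ge-C\Omega^{n-1}\wedge\omega$ on $Z$, the mass of $\omega_{\tilde f}^n$ outside $K\cup Z$ is $O(\eta)$. For $j<n$, the total variation of $\omega_{\tilde f}^j\wedge\omega^{n-j}$ outside $K$ is therefore $O(\theta^{-n}\eta)$. The same holds for $\omega_u^j\wedge\omega^{n-j}$, because the total masses agree.

So the two errors for $u$ are at most $C\theta+C_\theta\varepsilon_0$ when $i$ is large. Choose first $\theta$ and then $\varepsilon_0$. ∎

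**Lemma 5.** *Let $a$ be smooth and strictly $\omega$-psh, and let $B$ be a smooth real $(1,1)$-form with $B\wedge R_a\ge0$. For each $\varepsilon>0$ there are a smooth strictly $\omega$-psh $a'$ and a continuous $(1,1)$-form $N\ge0$ such that*
$$|a'-a|<\varepsilon,\qquad B+N\ge0,\qquad\int N\wedge R_{a'}<\varepsilon.$$

*Proof.* Fix a small $\tau>0$. Up to volume $\tau$, $X$ is a finite disjoint union of small open sets with the following property. In suitable coordinates, $\omega_a$ and $B$ differ by at most $\tau\beta$ from $\beta=\sum\beta_j$, $\beta_j=i\,dz_j\wedge d\bar z_j$, and from a constant form $B_0$ with nonnegative diagonal. This is possible because every Hermitian matrix is unitarily equivalent to one with constant diagonal.

Let $p\ge0$ be a smooth doubly periodic function on $\mathbb C$ with mean one, positive on at most a fraction $\tau$ of the area. Take a periodic $\Theta$ with $dd^c\Theta=(p-1)\,i\,dz\wedge d\bar z$. On each open set put
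$$a'=a+(1-2\tau)\chi\rho^2\sum_j\Theta(z_j/\rho).$$
Here $\rho$ is small, and the cut-off functions $0\le\chi\le1$ equal one outside total volume $2\tau$. With $p_j=p(z_j/\rho)$ we have
$$\omega_{a'}=\omega_a+(1-2\tau)\chi\sum(p_j-1)\beta_j+O(\rho)>0.$$
Where $\chi=1$ this is at most $4\tau\beta+\sum p_j\beta_j$. As $\rho\to0$, the $p_j$ become independent with mean one.

At points where $\chi=1$ and some $p_j$ vanishes, take the least such $j$ and put
$$N=C\Big(\tau^{1/2}\beta+\tau^{-1/2}\sum_{l\ne j}\beta_l\Big).$$
Elsewhere put $N=C\omega_a$. For large $C$, independent of $\tau$, we have $B+N\ge0$.

If $p_j=0$, then $\prod_{l\ne i}p_l\beta_l$ vanishes for $i\ne j$, and for $i=j$ it annihilates $\sum_{l\ne j}\beta_l$. These points therefore contribute $O(\tau^{1/2})$ to $\int N\wedge R_{a'}$. The others contribute $O(\tau)$. Finally replace $N$ by the negative part of $B$ with respect to $\omega_{a'}$. This form is continuous, and the integral does not increase. ∎

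**Lemma 6.** *Let $a,B$ be as in Lemma 5. Let $b<a$ be smooth and strictly $\omega$-psh, and let $\psi<a$ be smooth. Suppose that $\omega_\psi\ge B+s\omega$ on $\{\psi>b\}$, where $s>0$. Then there is a sequence of continuous $\omega$-psh functions $U$, with $b\le U\le a+o(1)$, such that*

1. $\int|U-a|\,\omega_U^j\wedge\omega^{n-j}\to0$ *for $j\le n-2$, and so $R_U\to R_a$ weakly;*
2. *the mass of the negative part $(B\wedge R_U)_-$ tends to zero;*
3. $\int|U-\max(\psi,b)|\,\omega\wedge R_U\to0$;
4. $U\ge\psi$ *on the support of $\omega_U^n$.*

*Proof.* Take $a'>\max(b,\psi)$ and $N$ from Lemma 5. Take $H$ from Lemma 4 for $(a',b)$, with error $\varepsilon'$. Put $U=P(\max(H,\psi))$. Then property 4 holds, and $H\le U\le a'+\varepsilon'$.

As $\varepsilon'\to0$, formula (1) gives property 1 with $a'$ in place of $a$. Consequently $\int N\wedge R_U\to\int N\wedge R_{a'}<\varepsilon$. Letting $\varepsilon\to0$ gives properties 1 and 2.

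On the open set $\{H>\max(\psi,b)\}$ we have $U=H$, and elsewhere $U\le\max(\psi,b)$. Hence $\int(U-\max(\psi,b))_+\,\omega\wedge R_U\le\varepsilon'$.

For $F=(\psi-U)_+$, property 4 gives
$$0\le\mathcal E_U(F)=\int F(\omega_U-\omega_\psi)\wedge R_U=-\int F\,\omega_\psi\wedge R_U.$$
Thus $s\int F\,\omega\wedge R_U\le\int F\,(B\wedge R_U)_-\to0$. This proves property 3. ∎

## 4. From the linear inequality to the Monge–Ampère inequality

In this section $\mu$ is a fixed probability measure carried by a pluripolar set, and $\gamma,s,c>0$.

We call $h\in\mathcal F$ *$(\gamma,s,c)$-admissible* if the following three conditions hold. First, $\omega_h\ge\theta\omega$ for some $\theta>0$. Second, $h=-\infty$ almost everywhere for $\mu$. Third, for every $\delta>0$ there is $\psi=Ah-\varphi$, with $A>1$ and $\varphi\in\mathcal T$, such that
$$\psi\le h,\qquad\int(h-\psi)\,\omega\wedge R_h\le c,\qquad(\omega_\psi-s\omega)\wedge R_h-\gamma\mu\succeq_h-\delta.\tag{4}$$

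*Remark.* Suppose that $k\ge h$ is bounded and $\omega$-psh, and that $\varphi\ge(A-1)k$. This always holds for $k=\max(h,-r)$ with $r$ large. Approximate $\varphi-(A-1)k$ by smooth positive functions, and approximate $k$ from above. We see that $\varphi$ can be taken smooth, with $\varphi>(A-1)k$, at the price of arbitrarily small changes in $c$ and $\delta$.

**Lemma 7.** *Suppose that $\int f\,dm\ge-K\mathcal E_h(f)^{1/2}+\Delta\int f\,\omega\wedge R_h$ for all smooth $f\ge0$, where $\Delta>0$. Then for every $\delta>0$ there is a smooth $\kappa\ge0$ with*
$$\mathcal E_h(\kappa)\le4K^2,\qquad\int\kappa\,\omega\wedge R_h\le K^2/(2\Delta),\qquad m-dd^c\kappa\wedge R_h\succeq_h-\delta.$$
*If $m$ is smooth and $\omega_h$ is a Kähler form, we can have $m-dd^c\kappa\wedge R_h\ge-\delta\,\omega\wedge R_h$ pointwise, with the first two bounds doubled.*

*Proof.* The functional $J(\kappa)=\frac12\mathcal E_h(\kappa)+\int\kappa\,dm$ is bounded below on smooth $\kappa\ge0$. Take a near-minimizer with $J(\kappa)\le0$. This inequality gives the first two bounds. Comparing with $\kappa+tf$, $t>0$, gives the third.

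In the smooth case take the minimizer in $W^{1,2}$. It satisfies $m-dd^c\kappa\wedge R_h\ge0$. Smooth it by the heat semigroup of $\omega_h$, which commutes with the Laplacian. ∎

In particular, if (4) holds for one $\delta<s/2$, then it holds for every positive error with $s-2\delta$ and $c+\delta/2$ in place of $s$ and $c$.

**Proposition 1.** *Let $h$ be $(\gamma,s,c)$-admissible and $0<\varepsilon<s$. There is a $(\gamma,\,s-\varepsilon,\,(1-3^{-n})c+\varepsilon)$-admissible $h'$ with*
$$\|h'-h\|_{L^1}<\varepsilon,\qquad M(h')\le M(h)+C_nc+\varepsilon.$$

*Proof.* It suffices to obtain errors that are $O(\varepsilon)$.

*Step 1: flattening near the poles.* Take $\psi=Ah-\varphi$ as in (4), with $\varphi$ smooth and $\delta$ much smaller than $\varepsilon$. Fix smooth convex functions $p,r$ on $\mathbb R$ with
$$p(x)=x\ \ (x\ge1),\quad p'(x)=\tfrac12\ \ (x\le0),\qquad r(x)=0\ \ (x\ge-2),\quad r'(x)=-\tfrac12\ \ (x\le-3).$$
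For large $L$, and with $x=h+L$, put
$$\tilde h=p(x)-L,\qquad k=\tilde h+r(x),\qquad b=p(0)+\tfrac x2+r(x)-L,\qquad\hat h=\tfrac13(\tilde h+2k).$$
All four functions satisfy $\omega+dd^c(\cdot)\ge\theta\omega$. The functions $b\le k$ are bounded, and $h\le\tilde h\le\hat h\le k$. Moreover
$$b=k\ \text{ on }\{h\le-L\},\qquad\tilde h=\hat h=k\ \text{ on }\{h\ge-L-2\}.$$

Write $\hat h=\chi(h)$, so that $\frac16\le\chi'\le1$. Define $\vartheta$ by $\vartheta'=A/(\chi')^{n-1}$ and $\vartheta(t)=At$ for $t\ge1-L$. Put $\hat\psi=\vartheta(h)-\varphi$. Then $\hat\psi\le\hat h$, and $\hat\psi=\hat A\hat h-\hat\varphi$ with $\hat A=6^nA$ and $\hat\varphi\in\mathcal T$.

If $h$ is smooth, then
$$d^c\vartheta(h)\wedge R_{\hat h}=A\,d^ch\wedge(\omega_h+\lambda\omega)^{n-1},\qquad\lambda=(1-\chi')/\chi'.$$
Both $\lambda$ and $\hat h-h$ vanish on $\{h\ge1-L\}$. Integrating by parts, we obtain for smooth $f$
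$$\Big|\int f\big[(\omega_{\hat\psi}-s\omega)\wedge R_{\hat h}-(\omega_\psi-s\omega)\wedge R_h\big]\Big|\le C\|f\|_{\hat h}\Big(\int_{\{h<1-L\}}|h|\,(\omega_h+\omega)^{n-1}\wedge\omega\Big)^{1/2}.$$
Apply this to smooth approximations of our $h$. By (F3) the last factor tends to zero as $L\to\infty$, uniformly in the approximation. By (F2) we can pass to the limit. Since $\|f\|_h\le6^n\|f\|_{\hat h}$, the pair $(\hat h,\hat\psi)$ satisfies the last condition of (4) with an error much smaller than $\varepsilon$.

By (F3) again, $\int(\hat h-\hat\psi)\,\omega\wedge R_{\hat h}$ tends to $\int(h-\psi)\,\omega\wedge R_h$. The contribution of $\{h<-l\}$ is small for large $l$, uniformly in $L$. On $\{h\ge-l\}$ we have $\hat h-\hat\psi\le k-b$ once $L$ is large.

Also $\hat\varphi\ge(\hat A-1)k$ for large $L$. On $\{h\ge-L-2\}$ this says $\hat\psi\le\hat h$. Elsewhere the difference of the two sides is $(A-1)L+O(1)$.

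Fix such an $L$, with $\|\hat h-h\|_{L^1}<\varepsilon/2$. We now apply the Remark and Lemma 7, and change notation. For every $\delta>0$ there is a smooth $\varphi>(\hat A-1)k$ such that $\hat\psi=\hat A\hat h-\varphi$ satisfies (4) for $\hat h$, with $s_1=s-O(\varepsilon)>0$ in place of $s$. Put
$$\psi_k=\hat Ak-\varphi,\qquad g=k-\psi_k,\qquad\hat c=\int(\hat h-\hat\psi)\,\omega\wedge R_{\hat h}.$$
Then $0<\inf g$ and $g\le\hat h-\hat\psi$, and
$$\hat c\le c+O(\varepsilon),\qquad\int\min(g,k-b)\,\omega\wedge R_k\ge\hat c-O(\varepsilon).\tag{5}$$

From now on, constants $C$ may depend on $h$ and $L$, but not on $\delta$ or $\varphi$. Constants $C_\varphi$ may also depend on $\varphi$. The number $\delta$ will be chosen very small.

Let $0\le\zeta\le1$ be a smooth function of $h$, equal to one on $\{h\ge-L\}$ and to zero on $\{h\le-L-1\}$. It is also a smooth function of $k$. Put $\beta=\omega_{\psi_k}-s_1\omega$, so that $\pm\beta\le C_\varphi\omega_k$. Testing (4) with $\zeta f$ and using Lemma 3, we get
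$$\zeta\beta\wedge R_k\succeq_k-C\delta.\tag{6}$$

*Step 2: passage to smooth data.* Take smooth $h_i\searrow h$ with $\omega_{h_i}\ge\theta\omega$ [BK]. Form $k_i,b_i,\zeta_i$ from $h_i$ by the same formulas. Put
$$\psi_i=\hat Ak_i-\varphi,\qquad\beta_i=\omega_{\psi_i}-s_1\omega,\qquad m_i=\zeta_i\beta_i\wedge R_{k_i}.$$
For large $i$ we have $k_i-\psi_i\ge\frac12\inf g$. Also $|m_i|\le C_\varphi\omega_{k_i}^n$.

Inequality (6) need not pass to $k_i$, so we first perturb $k_i$. Let $0<t<1/(2C_\varphi)$. Choose a smooth $\Phi$ with $\Phi'\ge1$, $\Phi(y)=y$ for $y\le0$, and $\Phi(1/i)\ge1$. By [Y, Theorem 4] there is a smooth strictly $\omega$-psh solution of
$$\omega_u^n=e^{\Phi(u-k_i)}(\omega_{k_i}^n-tm_i).$$
The maximum principle shows that $z=k_i-u$ satisfies $-1/i\le z\le tC_\varphi$. Set
$$I=\sum_{j=0}^{n-1}\int dz\wedge d^cz\wedge\omega_u^j\wedge\omega_{k_i}^{n-1-j}+\frac14\int z^2\omega_{k_i}^n.$$
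The sum equals $\int z(\omega_u^n-\omega_{k_i}^n)$, and $z(e^{\Phi(-z)}-1)\le-z^2/2$. So the equation gives $I\le-t\int z\,dm_i$. By (C) and (6), as $i\to\infty$,
$$-\int z\,dm_i\le C\delta\|z_+\|_k+o(1)\le C\delta I^{1/2}+o(1).$$
Hence $I\le Ct^2\delta^2$ for large $i$.

Let $a_i=(k_i+u)/2$. For $f\ge0$, the equation and Lemma 3 give
$$t\int f\,dm_i\ge\int f(\omega_{k_i}^n-\omega_u^n)-2\int fz_+\,\omega_{k_i}^n\ge-CI^{1/2}\|f\|_{a_i}.$$
Integration by parts also shows that replacing $R_{k_i}$ by $R_{a_i}$ in $m_i$ changes $\int f\,dm_i$ by at most $CC_\varphi I^{1/2}\|f\|_{a_i}$. Thus $\zeta_i\beta_i\wedge R_{a_i}\succeq_{a_i}-C\delta$.

Let $t\to0$ slowly as $i\to\infty$, so that $a_i-k_i\to0$ uniformly. Lemma 7 gives smooth $\kappa_i\ge0$ with $\|\kappa_i\|_{a_i}\le C\delta$, such that
$$B_i=\zeta_i\beta_i+C\delta\,\omega-dd^c\kappa_i\quad\text{satisfies}\quad B_i\wedge R_{a_i}\ge0.$$

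*Step 3: the thin perturbation.* Choose $\varepsilon_i\to0$ with $\varepsilon_i>\sup|a_i-k_i|$. On $\{\psi_i-\kappa_i>b_i-\varepsilon_i\}$ we have $k_i>b_i$, hence $\zeta_i=1$. So Lemma 6 applies to $a_i$, $B_i$, $b_i-\varepsilon_i$ and $\psi_i-\kappa_i$, with the constant $s_1-C\delta>0$.

For each $i$, take $U=U_i$ so far along its sequence that all errors tend to zero with $i$. This includes the product of the error in property 2 with $\sup|B_i|$. Then $\|\kappa_i\|_U\le C\delta$, and by (C),
$$b-o(1)\le U\le k_i+o(1),\qquad\int|U-k|\,\omega_U^j\wedge\omega_k^{n-j}\to0\quad(j\le n-2).\tag{7}$$

Put $k'=(2k+U)/3$. For $f\ge0$, Lemma 3 and the Cauchy–Schwarz inequality give
$$\int f\,(B_i\wedge R_U)_-=o(1)\|f\|_{k'},\qquad\Big|\int f\,dd^c\kappa_i\wedge R_U\Big|\le C\delta\|f\|_{k'}.$$
By (C), $\mathcal E_U(k_i-k)\to0$ and $\int|\zeta_i-\zeta|^2\omega_k\wedge R_U\to0$. Using Lemma 3, we can therefore replace first $\beta_i$ by $\beta$ and then $\zeta_i$ by $\zeta$. For large $i$ we obtain
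$$\zeta\beta\wedge R_U\succeq_{k'}-C\delta.\tag{8}$$

Define
$$h'=\tfrac13(\tilde h+k+U)=\hat h+\tfrac13(U-k).$$
Then $h'\to\hat h$ in $L^1$, and $\omega_{h'}\ge\frac23\theta\omega$. The norms associated with $k$, $k'$, $U$ and $\hat h$ are at most $C\|\cdot\|_{h'}$. On $\{h>-L-2\}$ we have $h'=k'$, so Lemma 3 gives $\|\zeta f\|_{h'}\le C\|f\|_{h'}$.

*Step 4: the inequality for $h'$.* We claim that for large $i$,
$$(\omega_{\hat\psi}-s_1\omega)\wedge R_{h'}-\gamma\mu\succeq_{h'}-C\delta.\tag{9}$$
Split a test function as $f=\zeta f+(1-\zeta)f$.

Where $\zeta\ne0$, the measure $\mu$ has no mass and $\omega_{\hat\psi}-s_1\omega=\beta$. There $R_{h'}$ is a convex combination of the currents $T_j=\omega_U^j\wedge\omega_k^{n-1-j}$. The term $j=n-1$ is covered by (8). For $j\le n-2$, integration by parts gives
$$\Big|\int\zeta f\beta\wedge(T_j-R_k)\Big|\le C_\varphi\|f\|_{h'}\sum_{l\le n-3}\Big(\int d(U-k)\wedge d^c(U-k)\wedge T_l\Big)^{1/2}.$$
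After another integration by parts, (7) shows that the right side is $o(1)\|f\|_{h'}$. So these terms are covered by (6).

The function $(1-\zeta)f$ vanishes outside the open set $\{h<-L\}$. On that set $U$ equals $V=\max(U,k-\eta_i)$, for suitable $\eta_i\to0$. Put $h''=\hat h+(V-k)/3$. By (7) and (F3),
$$\mathcal E_{h''}(V-k)\le\int(V-k+\eta_i)\,\omega_k\wedge R_{h''}\to0.$$
Since $\pm(\omega_{\hat\psi}-s_1\omega)\le C_\varphi\omega_{\hat h}$, integration by parts gives
$$\int(1-\zeta)f\,(\omega_{\hat\psi}-s_1\omega)\wedge(R_{h'}-R_{\hat h})=o(1)\|f\|_{h'}.$$
Applying (4) for $\hat h$ to $(1-\zeta)f$ completes the proof of (9).

*Step 5: the sign condition.* Let $F=(\psi_k-U)_+$ and $\psi'=\hat\psi-F/3$. Then
$$h'-\psi'=\hat h-\hat\psi-\tfrac13\min(k-U,g)\ge0.\tag{10}$$
For large $i$, $F$ vanishes on $\{h\le-L\}$. Also $F\le(\psi_i-\kappa_i-U)_++\kappa_i$. Properties 3 and 4 of Lemma 6 give $\int F\,\omega\wedge R_U\le C\delta$ and
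$$\int F\,\omega_U^n\le\int\kappa_i\,\omega\wedge R_U+\mathcal E_U(\kappa_i)^{1/2}\mathcal E_U(U)^{1/2}\le C\delta.$$
Now use the identity
$$\int dF\wedge d^cF\wedge T_j=\int F(\omega_U-\omega_{\psi_k})\wedge T_j.$$
For $j=n-1$, (8) gives $\mathcal E_U(F)\le C\delta(1+\|F\|_{k'})$. For $j\le n-2$ we use $F\le|k-U|$ and (7). All terms on the right are then at most $o(1)$, except
$$\int F\,\omega_k\wedge R_U\le C\delta+C\mathcal E_U(F)^{1/2}.$$
It follows that $\|F\|_{h'}=\|F\|_{k'}\le C\delta^{1/4}$. So (9) holds for $\psi'$ with error $C\delta^{1/4}$. Note that $\psi'-\hat Ah'\in\mathcal T$.

*Step 6: the energy bounds.* We have
$$\Big|\int(\hat h-\hat\psi)\,\omega\wedge(R_{h'}-R_{\hat h})\Big|\le C_\varphi\sum_{j\le n-2}\int|U-k|\,\omega\wedge\omega_U^j\wedge\omega_{\hat h}^{n-1-j}\to0.$$
Here we use (7) on $\{h>-L-2\}$. On $\{h<-L\}$ we use $|U-k|\le k_i-k+o(1)$ and (F3).

Next, $R_{h'}\ge3^{1-n}R_U$ and $k-U\ge k-k_i-o(1)$. Property 3 of Lemma 6, (C) and (7) give
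$$\int\min(k-U,g)\,\omega\wedge R_U\ge\int\min(g,k-b)\,\omega\wedge R_k-o(1).$$
Together with (5) and (10), these estimates yield
$$\int(h'-\psi')\,\omega\wedge R_{h'}\le(1-3^{-n})c+O(\varepsilon).$$

Since $M$ is convex and decreasing, $M(h')\le M(h)+\frac13(M(U)-M(k))$. By (1) and (7),
$$M(U)-M(k)\le\int(g+F)\,\omega\wedge R_U+o(1)\le C_n\hat c+C\delta+o(1).$$
Choose $\delta$ small and then $i$ large. One more application of Lemma 7 makes $h'$ admissible as claimed. ∎

**Theorem 1.** *Let $h$ be $(\gamma,s,c)$-admissible and $\varepsilon>0$. There is $u\in\mathcal F$ with*
$$\omega_u^n\ge\gamma\mu,\qquad\|u-h\|_{L^1}<\varepsilon,\qquad M(u)\le M(h)+C_nc+\varepsilon.$$

*Proof.* Iterate Proposition 1 with rapidly decreasing errors. We obtain $(\gamma,s/2,c_j)$-admissible functions $h_j$ with $\sum c_j\le3^nc+O(\varepsilon)$. Lemma 1 provides the limit $u$. For smooth $\chi\ge0$ and $\psi$ as in (4),
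$$\int\chi\,\omega_{h_j}^n=\int\chi\,\omega_\psi\wedge R_{h_j}+\int(h_j-\psi)\,dd^c\chi\wedge R_{h_j}\ge\gamma\int\chi\,d\mu-C_\chi(\delta+c_j).$$
Let $\delta\to0$ and then $j\to\infty$. ∎

**Lemma 8.** *Suppose that $\mu\le C\omega_v^n$ with $v\in\mathcal F$, and let $0<\gamma<1$. There are functions $h<0$, arbitrarily close to zero in $L^1$, that are $(\gamma,s,c)$-admissible for some $s$ and $c$.*

*Proof.* By Lemma 2 there is $W\in\mathcal F$ with $W\le-1$ and $S(W)=c_0\mu$, $c_0>0$. Let $h=tW$ with $t$ small. Put $A=\gamma/(c_0t^n)>1$ and $s=(1-\gamma)/2$. Then
$$m=(\omega_{Ah}-s\omega)\wedge R_h-\gamma\mu=A\langle\omega_h^n\rangle-(A-1+s)\,\omega\wedge R_h$$
has mass $s>0$. Hence, for large $r$ and $\nu=\chi_{\{h>-r\}}\omega_h^n$,
$$m\ge A\big(\nu-\nu(X)\,\omega\wedge R_h\big)+\tfrac s2\,\omega\wedge R_h.$$

Let $f$ be smooth with $\int f\omega^n=0$. The integrals $\int dh\wedge d^ch\wedge\omega_h^j\wedge\omega^{n-1-j}$ are finite for $j\le n-2$. Integration by parts and the usual Poincaré inequality therefore give $\int|f|\,\omega\wedge R_h\le C\mathcal E_h(f)^{1/2}$. Since $\nu\le\omega_{\max(h,-r)}\wedge R_h$, one more integration by parts gives the same bound for $\int|f|\,d\nu$.

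So Lemma 7 applies to $m$, and $\psi=Ah-\kappa$ satisfies (4). ∎

## 5. The Density Theorem and uniqueness

On surfaces, the next lemma lets us recover the mass that Theorem 1 leaves undelivered. Call $h<0$ *complete with cost $c$* if it is $(1-s,s,c)$-admissible for all small $s>0$.

**Lemma 9.** *Let $n=2$. Let $w$ be smooth and $\omega$-psh, and let $\varepsilon>0$ satisfy $w+\varepsilon<0$. There is $\Lambda=\Lambda(w,\varepsilon)$ with the following property. If $0<\theta<1/4$ and $u\in\mathcal F$ satisfies $u\le w$ and $S(u)\ge(1-\theta^2)\mu$, then there is a complete $h$, with cost $C\theta(\Lambda+M(u))$, such that*
$$u\le h\le(1-\theta)(w+\varepsilon),\qquad S(h)=(1-2\theta)\mu.$$
*Here $C$ depends only on $(X,\omega)$.*

*Proof.* Put $\eta=\theta^2/(1-\theta)^2$. By Lemma 2 there is $\phi=P[\phi]\ge u$ with $S(\phi)=(1-\eta)\mu$.

By Hartogs' lemma we can fix $K=K(w,\varepsilon)$ such that every $\omega$-psh $z$ with $K\int(z-w)_+\omega^2=1$ satisfies $z\le w+\varepsilon$. The closed convex hull of these densities $K(z-w)_+$ is compact in $L^1$. Its elements are bounded by $\Lambda=\max(K\varepsilon,1)$.

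For $\rho$ in this hull, solve $\langle\omega_U^2\rangle=\eta\rho\,\omega^2$ by (R2), with $U-\phi$ bounded and $K\int(U-w)_+\omega^2=1$. Schauder's theorem gives a fixed point $\rho=K(U-w)_+$. Then $U\le w+\varepsilon$. Since $\rho=0$ on $\{U<u\}$, (R3) gives $U\ge u$.

Put $h=(1-\theta)U$ and $A=1/(1-2\theta)$. Then
$$\omega_{Ah}\wedge\omega_h=A\big((1-\theta)^2\omega_U^2-\theta^2\omega^2\big)=\mu+q\,\omega^2,\qquad|q|\le C\Lambda\theta^2,\quad\int q\,\omega^2=0.$$

Take a smooth minimizing sequence $f_i$, with mean zero, for $J(f)=\frac12\mathcal E_h(f)+\int fq\,\omega^2$. Since $\omega_h\ge\theta\omega$, we may assume that it converges weakly in $W^{1,2}$ to some $f$. Compare $f_i$ with its truncations. In the limit, for $F=(\pm f-\lambda)_+$ and $\lambda>0$,
$$\theta\int|\nabla F|^2\le C\Lambda\theta^2\int F.$$
Stampacchia's lemma gives $|f|\le\lambda_0=C\Lambda\theta$.

The truncations $\tilde f_i$ of $f_i$ at $\pm\lambda_0$ therefore also form a minimizing sequence. Thus $\psi=Ah-\tilde f_i-\lambda_0$ satisfies $\omega_\psi\wedge\omega_h-\mu\succeq_h-o(1)$. For small $s$, the function $(1-s)\psi$ satisfies (4) with $\gamma=1-s$. Its cost is at most $(A-1)M(h)+2\lambda_0$, and $M(h)\le M(u)$. ∎

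**Theorem 2.** (Density Theorem) *Let $\sigma\ne0$ be a positive measure carried by a pluripolar set, with $\sigma\le C\omega_v^n$ for some $v\in\mathcal F$ and $C>0$.*

*(a) If $\sigma(X)<1$, then the functions $u\in\mathcal F$ such that $\omega_u^n=\sigma+f\omega^n$ for some bounded $f\ge0$ are dense in $PSH(X,\omega)$.*

*(b) If $n=2$ and $\sigma(X)=1$, then the solutions $u\in\mathcal F$ of $\omega_u^2=\sigma$ are dense in $PSH(X,\omega)$.*

*Proof.* Smooth strictly $\omega$-psh functions are dense. After changing the Kähler form within its class, it therefore suffices to approximate the zero function. Put $\mu=\sigma/\sigma(X)$. By Lemma 8, Theorem 1 and Hartogs' lemma, for each $\gamma<1$ there are $u<0$ in $\mathcal F$, arbitrarily close to zero, with $S(u)\ge\gamma\mu$.

For (a), take $\gamma=\sigma(X)$ and apply Lemma 2.

For (b), we first get a complete $h_0$ close to zero. Apply Lemma 9 to such a $u$, with $w$ a small negative constant and with $\varepsilon$ and $\theta$ small.

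Suppose that $h_j$ is complete with cost $c_j$. Choose a smooth $\omega$-psh $w$ with $h_j<w<0$, close to $h_j$ in $L^1$. Choose a small $\varepsilon$, which determines $\Lambda$. Then choose $\theta<2^{-j-2}$ so small that
$$C\theta\,(\Lambda+M(h_j)+C_2c_j+1)\le2^{-j}.$$
Theorem 1, with $s\le\theta^2$, gives $u$ close to $h_j$ such that
$$S(u)\ge(1-\theta^2)\mu,\qquad M(u)\le M(h_j)+C_2c_j+2^{-j}.$$
By Hartogs' lemma we may assume $u\le w$.

Lemma 9 now gives a complete $h_{j+1}$ with cost $2^{-j}$ and $M(h_{j+1})\le M(u)$. It is as close to $h_j$ as we wish. Since $S(h_j)\to\mu$ in total variation, the limit given by Lemma 1 solves the equation. ∎

*Proof of Corollary 1.* In case (a) every solution in $\mathcal F$ has full non-pluripolar mass, and [Di] applies.

For (b), write $\mu=\nu+\sigma$ with $\sigma=S(v)\ne0$. If $\nu=0$, then $n=2$ and we use Theorem 2(b). So let $\nu\ne0$.

By Theorem 2(a) there are functions $\phi=P[\phi]\in\mathcal F$, arbitrarily close to zero, with $S(\phi)=\sigma$. They are unbounded, so there are infinitely many of them. For each one, (R2) gives $u\le0$ with $P[u]=\phi$ and $\langle\omega_u^n\rangle=\nu$. Different $\phi$ give functions $u$ that do not differ by a constant. If $\nu$ has an $L^p$ density, then $u-\phi$ is bounded, so $u\in\mathcal F$ and $\omega_u^n=\mu$.

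In general, let $u_j\le0$ be bounded $\omega$-psh functions decreasing to $u$, and let $\tau$ be a weak limit of $\omega_{u_j}^n$. Lower semicontinuity of non-pluripolar products [DDL1, Theorem 2.3] gives $\tau\ge\nu$. Since the total masses agree, it remains to show that $\tau\ge\sigma$.

Fix $0<\lambda<1$ and $t>0$. Take $z$ from (R4) with $\varepsilon=(1-\lambda)^2$, and put $y_j=\max(\lambda u_j,\phi-t)$. These functions decrease to an element of $\mathcal F$ that is at most $\lambda\phi$. By the comparison principle in the proof of Lemma 2, $\lim\omega_{y_j}^n\ge\lambda^n\sigma$.

Outside $Y_j=\{\lambda u_j\le\phi-t\}$ we have $\omega_{y_j}^n=\omega_{\lambda u_j}^n$. On $Y_j$, (R4) gives
$$y_j\ge(1-\lambda)z+2t',\qquad2t'=t\Big(\frac1{1-\lambda(1-\varepsilon)}-1\Big).$$
Apply the comparison principle for bounded functions to $y_j$ and to a deep truncation of $(1-\lambda)z+t'$. It yields
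$$\int_{Y_j}\omega_{y_j}^n\le1-\lambda^n+\int_{\{(1-\lambda)z<-t'\}}\omega^n.$$
The total variation of $\omega_{\lambda u_j}^n-\omega_{u_j}^n$ is $O(1-\lambda)$. Letting $j\to\infty$, then $t\to\infty$, and finally $\lambda\to1$, we get $\tau\ge\sigma$. Hence $u\in DMA(X,\omega)$ and $\omega_u^n=\mu$. ∎

**Corollary 2.** *Let $x$ be a point of a compact Kähler surface of volume one. The functions $u\in\mathcal F$ with $\omega_u^2=\delta_x$ are dense in $PSH(X,\omega)$.*

*Proof.* A small multiple of a cut-off logarithm with pole at $x$ belongs to $\mathcal F$ by [X, Theorem 2], and its measure charges $x$. Apply Theorem 2(b). ∎
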